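\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\B{\mathcal{B}}
\newcommand\1{\mathbf{1}}
\newcommand\del{\delta}
\newcommand\lam{\lambda}
\newcommand\Lam{\Lambda}
\newcommand\eps{\varepsilon}
\newcommand\pphi{\varphi}
\newcommand{\ft}[1]{\widehat{#1}}
\newcommand{\ip}[2]{\langle #1 , #2 \rangle}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title[Sets which carry unconditional Gabor frames]{The sets which carry unconditional Gabor frames in $L^p(\R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

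\begin{abstract}
For every $1<p<\infty$, $p\ne2$, we characterize the sets $\Lambda\subset\mathbb{R}\times\mathbb{R}$ along which the time--frequency shifts of some function form an unconditional Schauder frame in $L^p(\mathbb{R})$. The criterion involves only finite sums, and when it holds, a generic function is such a window. Lev and Tselishchev settled the case $p>2$, and expected that no such frames exist for $1<p<2$. We find instead that the answer in this range is arithmetic. A set of integers can serve as the set of frequencies if and only if it is not a $\Lambda(p')$-set in the sense of Rudin. A lattice, whatever its density, carries a frame if and only if it has no nonzero point on the frequency axis. We also prove a Balian--Low type theorem with sharp exponents, valid for arbitrary $\Lambda$.
\end{abstract}

\maketitle

% =======================================

\section{Introduction}

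\subsection{}
To a point $\lam=(t,s)\in\R\times\R$ one associates the time--frequency shift
\[
(\pi(\lam)g)(x)=g(x-t)e^{2\pi isx}.
\]
We call $t$ the \emph{time} and $s$ the \emph{frequency} of $\lam$. A function $g$, the \emph{window}, and a countable set $\Lam\subset\R\times\R$ determine the \emph{Gabor system} $\{\pi(\lam)g\}$, $\lam\in\Lam$.

In $L^2(\R)$, the existence of unconditional expansions in such systems is governed by density. For instance, a lattice carries a Gabor frame precisely when its density is at least one. We refer to \cite{Gro01}, \cite[Chapter 11]{Hei11} for this theory. Gabor expansions are available also in $L^p(\R)$, $p\ne2$, see \cite{GH01}, \cite{GL01}, but the classical ones converge only conditionally.

\subsection{}
Let $1<p<\infty$. We say that $g\in L^p(\R)$ \emph{generates an unconditional frame on $\Lam$} if there are functionals $g_\lam^*\in(L^p(\R))^*$ such that
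\begin{equation}\label{eq:frame}
f=\sum_{\lam\in\Lam}g_\lam^*(f)\,\pi(\lam)g,\qquad f\in L^p(\R),
\end{equation}
with unconditional convergence in norm. In the usual terminology, $\{(\pi(\lam)g,g_\lam^*)\}$ is then an \emph{unconditional Schauder frame}. A countable set $\Lam$ for which such a window exists will be called \emph{$p$-admissible}. Our subject is the description of these sets.

The problem was first studied for translates, that is, for $\Lam=T\times\{0\}$. Freeman, Odell, Schlumprecht and Zs\'ak \cite{FOSZ14} showed that for $p>2$ this set is $p$-admissible whenever $T$ is unbounded; see also \cite{BC20}. Lev and Tselishchev \cite{LT25a} proved that for $p\le2$ it never is. They also ruled out unconditional Schauder frames of exponentials in $L^p(\Omega)$, where $p\ne2$ and $\Omega$ has finite measure \cite{LT25b}, \cite{LT26b}. Conditional expansions behave differently: Freeman, Liehr and Taylor \cite{FLT26} recently constructed Schauder bases of translates for all $2\le p<\infty$.

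\subsection{}
General sets $\Lam$ were considered by Lev and Tselishchev in \cite{LT26a}, which is our starting point. For $p>2$ they proved that $\Lam$ is $p$-admissible if and only if its times are unbounded \cite[Theorem 2.2]{LT26a}. For $1<p<2$ they proved that $\Lam$ is not $p$-admissible if its times form a uniformly discrete set, i.e.\ one whose points are at mutual distances bounded away from zero \cite[Theorem 2.4]{LT26a}. They left the general case open, and suspected that for $1<p<2$ there are no $p$-admissible sets at all \cite[Section 2.4]{LT26a}.

We give a necessary and sufficient condition for $p$-admissibility, valid for all $p\ne2$ and all countable sets. It shows that for $1<p<2$ admissible sets do exist, and it ties the problem to the theory of thin sets in Fourier analysis. We deal only with frames; the question on unconditional bases raised in \cite{LT26a} is not addressed here.

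% =======================================

\section{Results}

\subsection{}
By a \emph{finite sequence} we mean a family $a=\{a_\lam\}$, $\lam\in\Lam$, of complex numbers with finite support. A \emph{multiplier} is a family $\theta=\{\theta_\lam\}$ with $|\theta_\lam|\le1$. We write
\[
U(a,\pphi)=\sum_{\lam\in\Lam}a_\lam\pi(\lam)\pphi,\qquad
N_p(a,\pphi)=\max_\theta\|U(\theta a,\pphi)\|_p,
\]
where the maximum is over all multipliers. With $Q_{nk}=[n,n+1)\times[k,k+1)$, we put
\begin{equation}\label{eq:mixed}
\|a\|_{(p)}=\Big(\sum_{n\in\Z}\Big(\sum_{k\in\Z}\alpha_{nk}^2\Big)^{p/2}\Big)^{1/p},
\qquad \alpha_{nk}=\sum_{\lam\in\Lam\cap Q_{nk}}|a_\lam|.
\end{equation}
Recall that a set is \emph{residual} if it contains a countable intersection of dense open sets.

\begin{thm}\label{thm:main}
Let $1<p<\infty$, $p\ne2$. For a countable set $\Lam\subset\R\times\R$ the following are equivalent:

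\textup{(i)} $\Lam$ is $p$-admissible;

\textup{(ii)} the windows which generate an unconditional frame on $\Lam$ form a residual subset of $L^p(\R)$;

\textup{(iii)} there is a constant $K$ such that for every $\eps>0$ one can find a finite sequence $a$ and a function $\pphi\in L^p(\R)$ with
\begin{equation}\label{eq:crit}
\int_0^1U(a,\pphi)\,dx=1,\qquad N_p(a,\pphi)\le K,\qquad \|a\|_{(p)}\|\pphi\|_p\le\eps.
\end{equation}
\end{thm}

Condition (iii) does not ask that any function be approximated. It only asks for bounded finite sums which have small data and are not annihilated by one fixed linear functional.

If $\Lam$ is split into $m$ parts, then the restriction of $a$ to one of them contributes at least $1/m$, in absolute value, to the integral in \eqref{eq:crit}. Restriction does not increase the other two quantities. Letting $\eps\to0$ and passing to a subsequence, we get:

\begin{cor}\label{cor:part}
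Let $1<p<\infty$, $p\ne2$. If a finite union of sets is $p$-admissible, then one of these sets is $p$-admissible.
\end{cor}

This is false for $p=2$, as one sees by splitting $\Z\times\Z$ into two cosets of $2\Z\times\Z$. Thus there is no critical density when $p\ne2$.

\subsection{}
For $p>2$, condition (iii) holds exactly when the times are unbounded. This recovers \cite[Theorem 2.2]{LT26a}, without the inequality of Rubio de Francia used there. We now describe what the criterion gives for $1<p<2$, beginning with the frequencies.

Let $q>2$. Following Rudin \cite{Rud60}, a set $E\subset\Z$ is called a \emph{$\Lambda(q)$-set} if
\[
\Big\|\sum_{k\in E}b_ke^{2\pi ikx}\Big\|_{L^q[0,1]}\le C\Big(\sum_{k\in E}|b_k|^2\Big)^{1/2}
\]
for all finite sums. For $S\subset\R$ we write $\lfloor S\rfloor$ for the set of integer parts of its elements. As usual, $p'=p/(p-1)$.

\begin{thm}\label{thm:freq}
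Let $1<p<2$, and let $S\subset\R$ be countable.

\textup{(i)} If $\lfloor S\rfloor$ is a $\Lambda(p')$-set, then no subset of $\R\times S$ is $p$-admissible.

\textup{(ii)} If $\lfloor S\rfloor$ is not a $\Lambda(p')$-set, then $T\times S$ is $p$-admissible for every countable set $T$ which is dense in some interval.
\end{thm}

For $S=\{0\}$, part (i) is the theorem of \cite{LT25a} in the range $1<p<2$. Theorem~\ref{thm:freq} determines exactly how many modulations must be added to the translations before that theorem breaks down. The powers of $2$ never suffice, while the primes always do. The squares are not a $\Lambda(4)$-set, so they suffice for $1<p\le4/3$; see \cite{Rud60} for these facts. Rudin's question whether the squares are a $\Lambda(q)$-set for all $q<4$ amounts to asking whether they fail to suffice for all $4/3<p<2$.

Bourgain \cite{Bou89} proved that for each $q>2$ there is a $\Lambda(q)$-set which is not a $\Lambda(r)$-set for any $r>q$. Hence, in contrast with the range $p>2$, the answer depends on the exponent.

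\begin{cor}\label{cor:bourgain}
For each $1<p_0<2$ there is $S\subset\Z$ such that $\Q\times S$ is $p$-admissible for $1<p<p_0$, and is not $p$-admissible for $p_0\le p<2$.
\end{cor}

Theorem~\ref{thm:freq} also explains the analytic form of our criterion: any description of the $p$-admissible sets includes a description of the $\Lambda(p')$-sets.

\subsection{}
The possible sets of times, and the admissible lattices, have simple descriptions. The first shows that the hypothesis in \cite[Theorem 2.4]{LT26a}, in its version for finite unions, cannot be weakened.

\begin{thm}\label{thm:times}
Let $1<p<2$, and let $T\subset\R$ be countable. If $T$ is a finite union of uniformly discrete sets, then no subset of $T\times\R$ is $p$-admissible. Otherwise, $T\times\Z$ is $p$-admissible.
\end{thm}

\begin{thm}\label{thm:lattice}
Let $1<p<2$. A lattice $\Lam\subset\R\times\R$ of full rank is $p$-admissible if and only if it has no nonzero point on the axis $\{0\}\times\R$.
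\end{thm}

So $\Z\times\Z$ is not $p$-admissible, but for every $\alpha>0$, all but countably many rotations of $\alpha\Z\times\alpha\Z$ are. Admissibility is not decided by the times and frequencies separately. Indeed, by Corollary~\ref{cor:part} the set $(\Z\times\Z)\cup(\Q\times\{0\})$ is not $p$-admissible for any $1<p<2$, while $\Q\times\Z$ is.

\subsection{}
Our last result concerns the windows. The amalgam space $W(L^r,\ell^q)$ is defined by the norm $(\sum_{n\in\Z}\|g\|_{L^r[n,n+1]}^q)^{1/q}$. By \cite[Theorem 2.3]{LT26a}, if $p\ne2$ and the times are uniformly discrete, then the window cannot be a continuous function in $W(L^\infty,\ell^1)$. We remove both the continuity and the condition on $\Lam$, and find the critical exponents.

\begin{thm}\label{thm:bl}
\textup{(i)} Let $1<p<\infty$, $p\ne2$. A function $g\in L^p(\R)\cap W(L^2,\ell^{p'})$ does not generate an unconditional frame in $L^p(\R)$ on any set $\Lam$.

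\textup{(ii)} If $1<p\le r<2$, then some $g\in W(L^r,\ell^1)$ generates an unconditional frame in $L^p(\R)$ on a lattice. If $p'<q\le p\le r<\infty$, then so does some $g\in W(L^r,\ell^q)$.
\end{thm}

In particular, for $1<p<2$ the window never lies in $L^2(\R)$, although it may lie in $L^1(\R)\cap L^r(\R)$ for any given $r<2$.

\subsection{}
Section~\ref{sec:prelim} contains preliminaries. The necessity of the criterion is proved in Section~\ref{sec:nec}, and the construction of frames, which is the main part of the work, occupies Section~\ref{sec:suf}. Section~\ref{sec:p>2} completes the proof of Theorem~\ref{thm:main} for $p>2$. Sections~\ref{sec:freq} and \ref{sec:times} contain the applications for $1<p<2$, and Theorem~\ref{thm:bl} is proved in Section~\ref{sec:bl}.

% =======================================

\section{Preliminaries}
\label{sec:prelim}

\subsection{}
\emph{Notation}. We put $(\tau_tg)(x)=g(x-t)$ and $e_s(x)=e^{2\pi isx}$, so that $\pi(t,s)=e_s\tau_t$. Also, $\ip{f}{h}=\int f\bar h$ and $\ft f(\xi)=\ip{f}{e_\xi}$. The closed unit ball of $L^p(\R)$ is denoted by $\B$, and $\lesssim$ stands for an inequality up to a constant factor.

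The operator $\pi(\lam)\pi(z)$ is a unimodular multiple of $\pi(\lam+z)$. Hence
\begin{equation}\label{eq:comm}
\pi(\lam)\pi(z)=\chi(\lam,z)\,\pi(z)\pi(\lam),\qquad |\chi(\lam,z)|=1.
\end{equation}
For a finite sequence $a$, let $Z(a,\pphi)$ be the set of all functions $U(\theta a,\pphi)$, where $\theta$ is a multiplier. This set is compact and convex, and it contains zero. The map $\pphi\mapsto N_p(a,\pphi)$ is a continuous seminorm on $L^p(\R)$, and by \eqref{eq:comm},
\begin{equation}\label{eq:inv}
N_p(a,\pi(z)\pphi)=N_p(a,\pphi),\qquad z\in\R\times\R.
\end{equation}

If $h,\psi\in C_c^\infty(\R)$, then integration by parts gives
\begin{equation}\label{eq:decay}
|\ip{\pi(z)h}{\psi}|\lesssim(1+|z|)^{-3}.
\end{equation}
For such $h,\psi$ we also have the orthogonality relation
\begin{equation}\label{eq:moyal}
\int_{\R^2}\ip{h}{\pi(z)\psi}\ip{\pi(z)f}{v}\,dz=\ip{f}{\psi}\ip{h}{v},
\qquad f\in L^p(\R),\ v\in L^{p'}(\R).
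\end{equation}
This is \cite[Theorem 3.2.1]{Gro01} if $f,v\in L^2(\R)$, and it extends by density due to \eqref{eq:decay}.

\subsection{}
If \eqref{eq:frame} holds, then by the uniform boundedness principle there is $K$ such that
\begin{equation}\label{eq:unc}
\Big\|\sum_{\lam\in\Lam}\theta_\lam g_\lam^*(f)\pi(\lam)g\Big\|_p\le K\|f\|_p
\end{equation}
for all $f$ and all multipliers $\theta$; see \cite[Lemma 3.1]{LT26a}.

We need three consequences of Khintchine's inequality \cite[Section 6.2]{AK16}. Let $f_1,\dots,f_L\in L^p(\R)$, and let $A$ be the average of $\|\sum\pm f_i\|_p$ over all signs. Then, with constants depending only on $p$,
\begin{align}
\Big\|\Big(\sum|f_i|^2\Big)^{1/2}\Big\|_p&\lesssim A,\label{eq:square}\\
\Big(\sum\|f_i\|_p^2\Big)^{1/2}&\lesssim A\qquad(p\le2),\label{eq:cotype}\\
A&\lesssim L^{1/\min(p,2)}\max_i\|f_i\|_p.\label{eq:type}
\end{align}

\subsection{}
Let $\{h_m\}_{m=1}^\infty$ be an enumeration of the Haar systems of all the intervals $[n,n+1]$, normalized in $L^p(\R)$. It is an unconditional basis, and its biorthogonal functionals $h_m^*$ have norm one. The norm
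\[
\|f\|_w=\sum_{m=1}^\infty2^{-m}|h_m^*(f)|\le\|f\|_p
\]
induces the weak topology on each closed ball of $L^p(\R)$, and makes the ball a compact metric space. A bounded operator is weakly continuous, so it is uniformly continuous on balls with respect to this norm. We will use the fact that the nonempty closed subsets of a compact metric space form a compact space in the Hausdorff metric \cite[Section 4.F]{Kec95}.

\subsection{}
Suppose that $E\subset\Z$ and $1<r\le2$ satisfy
\begin{equation}\label{eq:dualL}
\Big(\sum_{k\in E}\Big|\int_0^1Fe_k\Big|^2\Big)^{1/2}\lesssim\|F\|_{L^r[0,1]},\qquad F\in L^r[0,1].
\end{equation}
For $r=2$ this holds with $E=\Z$. For $r<2$ it means, by duality, that $E$ is a $\Lambda(r')$-set.

\begin{lem}\label{lem:bessel}
Assume \eqref{eq:dualL}, and let $\psi\in C_c^\infty(\R)$. There is a bounded interval $J$ with the following property. If the integer parts of the frequencies in $\Lam$ belong to $E$, then for every finite sequence $a$ and every $\pphi\in L^r_{\rm loc}(\R)$,
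\begin{equation}\label{eq:bessel}
|\ip{U(a,\pphi)}{\psi}|\lesssim\sum_n\Big(\sum_k\alpha_{nk}^2\Big)^{1/2}\|\pphi\|_{L^r(J-n)}
\lesssim\|a\|_{(p)}\|\pphi\|_{W(L^r,\ell^{p'})}.
\end{equation}
Here $\alpha_{nk}$ is as in \eqref{eq:mixed}, and the constants do not depend on $\Lam$, $a$ or $\pphi$.
\end{lem}

\begin{proof}
Fix $n$. For $\lam=(n+u,k+\sigma)$ with $0\le u,\sigma\le1$, we have $|\ip{\pi(\lam)\pphi}{\psi}|=|H_k(u,\sigma)|$, where
\[
H_k(u,\sigma)=\int_\R\pphi(x-n)\,e_k(x)\,e_\sigma(x)\overline{\psi(x+u)}\,dx.
\]
The function $e_\sigma(x)\overline{\psi(x+u)}$ and its derivatives $\partial_u^i\partial_\sigma^j$, $i,j\in\{0,1\}$, are uniformly bounded. They vanish for $x$ outside a fixed interval $J$ with integer endpoints. Applying \eqref{eq:dualL} on each unit subinterval of $J$, we get
\[
\Big(\sum_{k\in E}|\partial_u^i\partial_\sigma^jH_k(u,\sigma)|^2\Big)^{1/2}\lesssim\|\pphi\|_{L^r(J-n)}.
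\]
On the square $[0,1]^2$ we have $\sup|H_k|\le\sum_{i,j}\iint|\partial_u^i\partial_\sigma^jH_k|$. So by Minkowski's inequality, $(\sum_{k\in E}\sup|H_k|^2)^{1/2}\lesssim\|\pphi\|_{L^r(J-n)}$. The Cauchy--Schwarz inequality in $k$ now gives the first estimate in \eqref{eq:bessel}, and H\"older's inequality in $n$ gives the second.
\end{proof}

\begin{lem}\label{lem:smooth}
If $1<p\le2$ and $g_0\in C_c^\infty(\R)$, then $N_p(a,g_0)\le C(g_0,p)\|a\|_{(p)}$.
\end{lem}

\begin{proof}
For $v\in L^{p'}(\R)$, the number $\ip{v}{U(\theta a,g_0)}$ equals $\ip{U(b,v)}{g_0}$, where $b$ is a finite sequence on $-\Lam$ with $|b_{-\lam}|\le|a_\lam|$. Each set $-Q_{nk}$ is covered by four of the unit squares, whence $\|b\|_{(p)}\le4\|a\|_{(p)}$. Apply Lemma~\ref{lem:bessel} with $r=2$, and note that $\|v\|_{W(L^2,\ell^{p'})}\le\|v\|_{p'}$ because $p'\ge2$.
\end{proof}

When we wish to disprove condition (iii) of Theorem~\ref{thm:main}, we will fix $\psi\in C_c^\infty(\R)$ with $K\|\psi-\1_{[0,1]}\|_{p'}\le1/2$. The first two conditions in \eqref{eq:crit} then imply
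\begin{equation}\label{eq:test}
|\ip{U(a,\pphi)}{\psi}|\ge1/2.
\end{equation}

% =======================================

\section{Necessity: From frames to finite sums}
\label{sec:nec}

In this section we prove the implication (i)$\Rightarrow$(iii) of Theorem~\ref{thm:main}. We assume throughout that $p\ne2$, and that \eqref{eq:frame} and \eqref{eq:unc} hold. The plan is to expand the functions $e_k\1_{[0,1]}$, and to show that for suitable $k$ the regular part of the window makes no contribution to the expansion.

\subsection{The estimate on the coefficients}
As in \cite{LT25a}, \cite{LT26a}, we group nearby points of $\Lam$. For $D\subset\R\times\R$ put
\[
\beta_D(f)=\sum_{\lam\in\Lam\cap D}|g_\lam^*(f)|.
\]
Choose $u\in C_c^\infty(\R)$ with $\ip{g}{u}=1$. Then choose $\del>0$, with $1/\del$ an integer, so that $|\ip{\pi(z)g}{u}|\ge1/2$ for $z\in[0,\del]^2$. A set $D=z+[0,\del)^2$ will be called a \emph{small square}. For $\lam\in D$ we have $|\ip{\pi(\lam)g}{\pi(z)u}|\ge1/2$. Hence, given $f$, we can choose unimodular numbers $\theta_\lam$ such that the operator
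\[
A_{D,f}=\sum_{\lam\in\Lam\cap D}\theta_\lam\,g_\lam^*(\,\cdot\,)\,\pi(\lam)g
\]
satisfies
\begin{equation}\label{eq:beta}
\beta_D(f)\le2\,|\ip{A_{D,f}f}{\pi(z)u}|.
\end{equation}
By \eqref{eq:unc}, for finitely many disjoint small squares $D_i$, any functions $f_i$ and any signs,
\begin{equation}\label{eq:signs}
\Big\|\sum_i\pm A_{D_i,f_i}\Big\|\le K.
\end{equation}

\begin{lem}\label{lem:coef}
There is a constant $M$ such that $\|\{g_\lam^*(f)\}\|_{(p)}\le M\|f\|_p$ for all $f\in L^p(\R)$.
\end{lem}

\begin{proof}
The square $Q_{00}$ is a finite union of small squares. Fix one of them, $D$, and put $D_{nk}=D+(n,k)$. It suffices to bound the mixed norm of the numbers $\beta_{D_{nk}}(f)$, with $(n,k)$ running over an arbitrary finite set.

Let $f_{nk}=A_{D_{nk},f}f$ and $G=(\sum|f_{nk}|^2)^{1/2}$. By \eqref{eq:square} and \eqref{eq:signs}, $\|G\|_p\lesssim\|f\|_p$. By \eqref{eq:beta} there is a bounded interval $I$ such that $\beta_{D_{nk}}(f)\lesssim\int_{I+n}|f_{nk}|$. Minkowski's inequality yields
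\[
\Big(\sum_k\beta_{D_{nk}}(f)^2\Big)^{1/2}\lesssim\int_{I+n}G\lesssim\|G\|_{L^p(I+n)}.
\]
We raise this to the power $p$ and sum over $n$.
\end{proof}

\subsection{Averaging over the frequencies}
Let $f_k=e_k\1_{[0,1]}$. The next lemma says that for most $k$, the expansion of $f_k$ hardly uses the points of $\Lam$ near $(0,k)$. It is the only place in this section where $p\ne2$ is needed. The Dirichlet kernel is combined with cotype in a similar way in \cite{LT26b}, for systems of exponentials.

\begin{lem}\label{lem:escape}
For every bounded set $D\subset\R\times\R$,
\[
\lim_{N\to\infty}\frac1N\sum_{k=1}^N\beta_{D+(0,k)}(f_k)=0.
\]
\end{lem}

\begin{proof}
We first prove a general estimate. Let $1<r<2$, let $A_1,\dots,A_N$ be operators on $L^r(\R)$ with $\|\sum\pm A_k\|\le K$ for all signs, and let $f,v$ be bounded functions of compact support. We claim that
\begin{equation}\label{eq:diag}
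\sum_{k=1}^N|\ip{A_k(e_kf)}{e_kv}|^2\lesssim N^{2/r'}.
\end{equation}
Put $F_y=\sum_{l=1}^Ne^{2\pi ily}e_lf$. The usual bound for the Dirichlet kernel gives $\|F_y\|_r\lesssim N^{1/r'}$, uniformly in $y$. So by \eqref{eq:cotype},
\[
\sum_{k=1}^N|\ip{A_kF_y}{e_kv}|^2\lesssim\sum_{k=1}^N\|A_kF_y\|_r^2\lesssim N^{2/r'}.
\]
The $k$-th Fourier coefficient of the function $y\mapsto\ip{A_kF_y}{e_kv}$ is $\ip{A_k(e_kf)}{e_kv}$. Integration over $y\in[0,1]$ therefore gives \eqref{eq:diag}.

To prove the lemma, we may assume that $D=z+[0,\del)^2$ is a small square. Let $A_k=A_{D+(0,k),f_k}$, $f=\1_{[0,1]}$ and $v=\pi(z)u$. By \eqref{eq:beta},
\[
\beta_{D+(0,k)}(f_k)\le2\,|\ip{A_k(e_kf)}{e_kv}|.
\]
If $p<2$, we use \eqref{eq:signs} and \eqref{eq:diag} with $r=p$. If $p>2$, we use them for the adjoint operators, with $r=p'$ and with $f$ and $v$ interchanged. In either case the average in the lemma is $O(N^{1/r'-1/2})$, which tends to zero.
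\end{proof}

\subsection{The finite sums}
By Lemma~\ref{lem:escape} there are integers $k_j$ such that
\[
\beta_{D_j}(f_{k_j})\le1/j,\qquad D_j=[-j,j]^2+(0,k_j).
\]
Multiply the expansion of $f_{k_j}$ by $e_{-k_j}$. By \eqref{eq:comm} we get an expansion of $\1_{[0,1]}$ in the functions $\pi(\lam)(e_{-k_j}g)$, with coefficients of modulus $|g_\lam^*(f_{k_j})|$. Truncating it, we obtain finite sequences $a^j$ such that
\begin{gather}
\|U(a^j,e_{-k_j}g)-\1_{[0,1]}\|_p\le1/j,\label{eq:aj1}\\
N_p(a^j,g)\le K,\qquad\|a^j\|_{(p)}\le M,\qquad\sum_{\lam\in\Lam\cap D_j}|a^j_\lam|\le1/j.\label{eq:aj2}
\end{gather}

\begin{lem}\label{lem:regular}
If $w\in W(L^2,\ell^{p'})$ and $\psi\in C_c^\infty(\R)$, then $\ip{U(a^j,e_{-k_j}w)}{\psi}\to0$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:bessel} with $r=2$, these are uniformly bounded linear functionals of $w$. So we may assume that $w\in C_c^\infty(\R)$. Then \eqref{eq:decay} gives
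\[
|\ip{U(a^j,e_{-k_j}w)}{\psi}|\lesssim\sum_\lam|a^j_\lam|\,(1+|\lam-(0,k_j)|)^{-3}.
\]
The points of $D_j$ contribute at most $1/j$. The other points contribute $O(1/j)$, since the sum of $|a^j_\lam|$ over each square $Q_{nk}$ is at most $M$.
\end{proof}

\subsection{The end of the proof}
We now remove the regular part of $g$, in a way which keeps $N_p$ under control. For $L>0$ let
\[
w=\rho\cdot(\kappa*g),\qquad\kappa=L\1_{[0,1/L]},\qquad\rho(x)=\max(1-|x|/L,0).
\]
The function $w$ is bounded and compactly supported. Given $\eps>0$, we fix $L$ so large that $2M\|g-w\|_p\le\eps$. Both $\kappa$ and $\ft\rho$ are probability densities, and
\[
w=\iint\kappa(t)\ft\rho(s)\,\pi(t,s)g\,dt\,ds.
\]
Hence \eqref{eq:inv} and \eqref{eq:aj2} give $N_p(a^j,e_{-k_j}w)\le K$, regardless of $L$.

In particular, the functions $U(a^j,e_{-k_j}w)$ are bounded in $L^p(\R)$. By Lemma~\ref{lem:regular} they tend weakly to zero. Put $\pphi_j=e_{-k_j}(g-w)$. It follows from \eqref{eq:aj1} that
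\[
c_j=\int_0^1U(a^j,\pphi_j)\,dx\to1,
\]
while $N_p(a^j,\pphi_j)\le2K$ and $\|a^j\|_{(p)}\|\pphi_j\|_p\le\eps/2$. For large $j$, the pair $a=a^j$, $\pphi=\pphi_j/c_j$ satisfies \eqref{eq:crit} with the constant $4K$.
\qed

% =======================================

\section{Sufficiency: From finite sums to frames}
\label{sec:suf}

\subsection{}
Let $1<p<\infty$. By a \emph{window space} we mean a Banach space $Y$, continuously embedded in $L^p(\R)$, such that $C_c^\infty(\R)$ is a dense subspace of $Y$ and each $\pi(z)$ acts boundedly on $Y$. Examples are $L^p(\R)$ itself, and $W(L^r,\ell^q)$ with $1\le q\le p\le r<\infty$.

A sequence of pairs $(a^j,\pphi_j)$, where $a^j$ are finite sequences on $\Lam$ and $\pphi_j\in Y$, will be called a \emph{test sequence} if
\begin{equation}\label{eq:testseq}
\|\pphi_j\|_Y\to0,\qquad\sup_jN_p(a^j,\pphi_j)<\infty,\qquad N_p(a^j,g_0)\to0\ \text{ for all }g_0\in C_c^\infty(\R).
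\end{equation}

\begin{thm}\label{thm:suf}
Suppose that there is a test sequence for which $U(a^j,\pphi_j)$ does not tend weakly to zero in $L^p(\R)$. Then every $g$ in a residual subset of $Y$ generates an unconditional frame in $L^p(\R)$ on $\Lam$.
\end{thm}

This gives the implication (iii)$\Rightarrow$(ii) of Theorem~\ref{thm:main} for $1<p<2$. Indeed, take $\eps=j^{-2}$ in \eqref{eq:crit}, and move a scalar factor between $a$ and $\pphi$ so that $\|a^j\|_{(p)}\le1/j$ and $\|\pphi_j\|_p\le1/j$. By Lemma~\ref{lem:smooth} we get a test sequence for $Y=L^p(\R)$. The implication (ii)$\Rightarrow$(i) is Baire's theorem.

\subsection{}
We turn to the proof of Theorem~\ref{thm:suf}. As in \cite{FOSZ14}, each Haar function $h$ will be approximated by a finite Gabor sum. To get unconditional convergence, we arrange that every multiplier keeps this sum close to a bounded scalar multiple of $h$. The difficulty is that the sets $Z(a^j,\pphi_j)$ are only known to lie in a ball. We will compress this ball onto the line spanned by $h$, by imitating an operator of rank one with time--frequency shifts.

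\subsubsection{Step 1: Attainable pairs}
In what follows $W$ always denotes a nonempty bounded convex subset of $L^p(\R)$.

\begin{definition}
A function $g$ \emph{realizes} the pair $(x,W)$, where $x\in L^p(\R)$, if for every $\eps>0$ there is a finite sequence $a$ such that
\begin{equation}\label{eq:realize}
\max_\lam|a_\lam|\le\eps,\qquad\|U(a,g)-x\|_p\le\eps,\qquad Z(a,g)\subset W+\eps\B.
\end{equation}
The pair is \emph{attainable} if it is realized by every $g$ in a residual subset of $Y$.
\end{definition}

We have $Z(a+b,g)\subset Z(a,g)+Z(b,g)$, even if the supports of $a$ and $b$ overlap. Countable intersections of residual sets are residual. This gives two rules.

\smallskip
(R1) If $(x,W)$ and $(x',W')$ are attainable, then so is $(x+x',W+W')$.

(R2) Suppose that for each $\eta>0$ there is an attainable pair $(x',W')$ with $\|x'-x\|_p\le\eta$ and $W'\subset W+\eta\B$. Then $(x,W)$ is attainable.

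\subsubsection{Step 2: Weak approximation suffices}
We say that sets $Z_j$ \emph{approach} $W$ if they lie in a common ball of $L^p(\R)$, and
\[
\sup_{f\in Z_j}\,\inf_{f'\in W}\|f-f'\|_w\to0.
\]
The next lemma is a uniform version of the Banach--Saks averaging argument.

\begin{lem}\label{lem:aver}
Let $g\in L^p(\R)$, and let $a^j$ be finite sequences with $\max_\lam|a^j_\lam|\to0$. If $U(a^j,g)\to x$ weakly, and the sets $Z(a^j,g)$ approach $W$, then $g$ realizes $(x,W)$.
\end{lem}

\begin{proof}
Fix $\eps>0$. For each $j$ take a finite $\eps$-net of $Z(a^j,g)$ in the $L^p$ norm. From each element of the net subtract an element of $W$ which is nearest to it in the norm $\|\cdot\|_w$, up to $1/j$. Let $F_j$ consist of these differences and of $U(a^j,g)-x$. The finite sets $F_j$ lie in a common ball, and
\[
\max_{f\in F_j}\|f\|_w\to0,\qquad Z(a^j,g)\subset W+F_j+\eps\B.
\]

Let $\Pi_m$ be the $m$-th partial sum operator of the Haar basis, and put $m_0=0$. Given $m_{i-1}$, choose $j_i$ so large that $\max|a^{j_i}_\lam|\le\eps$ and $\|\Pi_{m_{i-1}}f\|_p\le\eps/2$ for all $f\in F_{j_i}$. Then choose $m_i>m_{i-1}$ with $\|f-\Pi_{m_i}f\|_p\le\eps/2$ for all $f\in F_{j_i}$.

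Any elements $f_i\in F_{j_i}$ are thus within $\eps$ of uniformly bounded, disjoint blocks of the Haar basis. By unconditionality and \eqref{eq:type},
\[
\Big\|\frac1L\sum_{i=1}^Lf_i\Big\|_p\le\eps+CL^{1/\min(p,2)-1}\le2\eps
\]
for large $L$, uniformly in the choice of $f_i$. Put $a=L^{-1}\sum_{i=1}^La^{j_i}$. Then $\max|a_\lam|\le\eps$ and $\|U(a,g)-x\|_p\le2\eps$. Since $W$ is convex, we also have $Z(a,g)\subset W+3\eps\B$.
\end{proof}

\subsubsection{Step 3: A category argument}

\begin{lem}\label{lem:baire}
Let $(a^j,\pphi_j)$ be a test sequence. If $U(a^j,\pphi_j)\to x$ weakly, and the sets $Z(a^j,\pphi_j)$ approach $W$, then $(x,W)$ is attainable.
\end{lem}

\begin{proof}
The sets
\[
O_n=\bigcup_{j\ge n}\{g\in Y:N_p(a^j,g-\pphi_j)<1/n\}
\]
are open in $Y$. If $g_0\in C_c^\infty(\R)$, then by \eqref{eq:testseq} the functions $g_0+\pphi_j$ tend to $g_0$ in $Y$, and they belong to $O_n$ for large $j$. So $O_n$ is dense.

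If $g\in\bigcap_nO_n$, then $N_p(a^j,g-\pphi_j)\to0$ along a subsequence. Along it, $U(a^j,g)\to x$ weakly and $Z(a^j,g)$ approach $W$. Also $\max|a^j_\lam|\le N_p(a^j,g_0)/\|g_0\|_p\to0$, for any nonzero $g_0\in C_c^\infty(\R)$. Lemma~\ref{lem:aver} applies.
\end{proof}

\subsubsection{Step 4: Applying an operator to the sums}
We now fix the test sequence given in Theorem~\ref{thm:suf}. Passing to a subsequence, we may assume that
\[
N_p(a^j,\pphi_j)\le K,\qquad U(a^j,\pphi_j)\to x_0\ne0\quad\text{weakly}.
\]

\begin{lem}\label{lem:oper}
For every finite sum $R=\sum_{i=1}^nc_i\pi(z_i)$, the pair $(Rx_0,R(K\B))$ is attainable.
\end{lem}

One cannot simply replace $\pphi_j$ by $R\pphi_j$, since $R$ does not commute with $\pi(\lam)$. We will split $\Lam$ into classes on which it nearly does, after a correction of phases, and use a different function for each class. Rule (R1) then provides one window which serves all the classes. It is essential that the final bound does not depend on their number.

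\begin{proof}
Fix $\eta>0$. The points $(\chi(\lam,z_i))_{i=1}^n$ lie in a compact torus. So there are a finite partition $\Lam=\Lam_1\cup\dots\cup\Lam_\nu$, unimodular constants $\chi_{li}$, and multipliers $\omega_1,\dots,\omega_n$ such that
\[
\overline{\chi_{li}}\,\chi(\lam,z_i)=1+\eta\,\omega_i(\lam),\qquad\lam\in\Lam_l.
\]
Let $a^{jl}$ be the restriction of $a^j$ to $\Lam_l$, and let $Z_{jl}=Z(a^{jl},\pphi_j)$. These sets contain zero, and since the classes are disjoint,
\[
Z_{j1}+\dots+Z_{j\nu}=Z(a^j,\pphi_j)\subset K\B.
\]
Pass to a subsequence along which, for each $l$, the sets $Z_{jl}$ converge to a set $W_l$ in the Hausdorff metric of $(K\B,\|\cdot\|_w)$. Then $W_l$ consists of the weak limits of sequences $f_j\in Z_{jl}$. In particular $W_l$ is convex, and
\begin{equation}\label{eq:sumW}
W_1+\dots+W_\nu\subset K\B.
\end{equation}

Define $\pphi_{jl}=\sum_ic_i\overline{\chi_{li}}\,\pi(z_i)\pphi_j$. By \eqref{eq:comm}, for every multiplier $\theta$,
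\begin{equation}\label{eq:intertw}
U(\theta a^{jl},\pphi_{jl})=R\,U(\theta a^{jl},\pphi_j)+\eta\sum_ic_i\pi(z_i)\,U(\omega_i\theta a^{jl},\pphi_j).
\end{equation}
For each fixed $l$, it follows that $(a^{jl},\pphi_{jl})$ is a test sequence, and that the sets $Z(a^{jl},\pphi_{jl})$ approach the bounded convex set
\[
V_l=R(W_l)+\eta\sum_ic_i\pi(z_i)(W_l).
\]
After passing to a further subsequence, $U(a^{jl},\pphi_{jl})$ converges weakly to some $y_l$. By Lemma~\ref{lem:baire} each pair $(y_l,V_l)$ is attainable. By (R1), so is $(\sum_ly_l,\sum_lV_l)$.

Put $\eta'=\eta K\sum_i|c_i|$. From \eqref{eq:sumW} we get $\sum_lV_l\subset R(K\B)+\eta'\B$. Summing \eqref{eq:intertw} over $l$ with $\theta=1$, we get
\[
\Big\|\sum_lU(a^{jl},\pphi_{jl})-R\,U(a^j,\pphi_j)\Big\|_p\le\eta',
\]
and hence $\|\sum_ly_l-Rx_0\|_p\le\eta'$. As $\eta$ is arbitrary, (R2) completes the proof.
\end{proof}

\subsubsection{Step 5: Operators of rank one}
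Fix $\psi\in C_c^\infty(\R)$ with $\ip{x_0}{\psi}=1$. Put
\[
C_0=K\|\psi\|_{p'},\qquad\Delta(h)=\{ch:|c|\le C_0\}.
\]
Note that $C_0$ does not depend on $h$.

\begin{lem}\label{lem:rank}
For every $h\in L^p(\R)$, the pair $(h,\Delta(h))$ is attainable.
\end{lem}

\begin{proof}
By (R2) we may assume that $h\in C_c^\infty(\R)$. The function $V(z)=\ip{h}{\pi(z)\psi}$ is then integrable, by \eqref{eq:decay}. Divide $[-n,n]^2$ into squares $Q$ of side $1/n$, choose points $z_Q\in Q$, and set
\[
R_n=\sum_Q\Big(\int_QV\Big)\pi(z_Q).
\]
Then $\|R_n\|\le\|V\|_1$. Let $f\in\B$ and $v\in L^{p'}(\R)$. By \eqref{eq:moyal}, the difference between $\ip{R_nf}{v}$ and $\ip{f}{\psi}\ip{h}{v}$ has modulus at most
\[
\sum_Q\int_Q|V(z)|\,\|\pi(z_Q)^*v-\pi(z)^*v\|_{p'}\,dz+\|v\|_{p'}\int_{\R^2\setminus[-n,n]^2}|V(z)|\,dz.
\]
This bound does not involve $f$. It tends to zero by dominated convergence, since $z\mapsto\pi(z)^*v$ is continuous in $L^{p'}(\R)$. Consequently,
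\[
\sup_{f\in K\B}\|R_nf-\ip{f}{\psi}h\|_w\to0.
\]
So $R_nx_0\to h$ weakly, and the sets $R_n(K\B)$ approach $\Delta(h)$.

By Lemma~\ref{lem:oper}, every $g$ in a residual set realizes all the pairs $(R_nx_0,R_n(K\B))$. For the $n$-th pair choose a finite sequence as in \eqref{eq:realize} with $\eps=1/n$. These sequences satisfy the assumptions of Lemma~\ref{lem:aver} with $x=h$ and $W=\Delta(h)$.
\end{proof}

\subsubsection{Step 6: The end of the proof}
By Lemma~\ref{lem:rank}, every $g$ in a residual subset of $Y$ realizes all the pairs $(h_m,\Delta(h_m))$. Fix such $g$. For each $m$ choose a finite sequence $b^m$ which satisfies \eqref{eq:realize} for the $m$-th pair, with $\eps=2^{-m-1}$. For a multiplier $\theta$ define
\[
P_\theta f=\sum_{m=1}^\infty h_m^*(f)\,U(\theta b^m,g).
\]
We have $U(\theta b^m,g)=c_mh_m+r_m$, where $|c_m|\le C_0$ and $\|r_m\|_p\le2^{-m-1}$. Since the Haar basis is unconditional, the series converges, and uniformly in $\theta$,
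\begin{equation}\label{eq:tail}
\Big\|\sum_{m>n}h_m^*(f)\,U(\theta b^m,g)\Big\|_p\lesssim\|f-\Pi_nf\|_p+2^{-n}\|f\|_p.
\end{equation}
For $\theta=1$ we have $\|P_1f-f\|_p\le\frac12\|f\|_p$, so $P_1$ is invertible.

Since $|b^m_\lam|\le2^{-m-1}$, the series $u_\lam^*=\sum_mb^m_\lam h_m^*$ defines a bounded functional. If $\theta$ is the indicator of a finite set $F\subset\Lam$, then
\[
P_\theta f=\sum_{\lam\in F}u_\lam^*(f)\,\pi(\lam)g.
\]
Suppose that $F$ contains the supports of $b^1,\dots,b^n$. Then the first $n$ terms of the series for $P_{1-\theta}f=P_1f-P_\theta f$ vanish, and \eqref{eq:tail} bounds its norm. This shows that $\sum_\lam u_\lam^*(f)\pi(\lam)g$ converges unconditionally to $P_1f$. Finally, as in \cite[Lemma 3.1]{FOSZ14}, the functionals $g_\lam^*=u_\lam^*\circ P_1^{-1}$ satisfy \eqref{eq:frame}. Theorem~\ref{thm:suf} is proved.
\qed

% =======================================

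\section{The case $p>2$: Unbounded time shifts}
\label{sec:p>2}

It remains to prove the implication (iii)$\Rightarrow$(ii) of Theorem~\ref{thm:main} for $p>2$.

Suppose first that the times in $\Lam$ are bounded. Then only boundedly many $n$ occur in \eqref{eq:bessel}. Since $\|\pphi\|_{L^2(J-n)}\lesssim\|\pphi\|_p$, we get $|\ip{U(a,\pphi)}{\psi}|\lesssim\|a\|_{(p)}\|\pphi\|_p$. In view of \eqref{eq:test}, condition (iii) fails. So (iii) implies that the times are unbounded, and (ii) follows from the next lemma with $q=r=p$. The finite sums in its proof are those of \cite{FOSZ14}, \cite{LT26a}, normalized differently.

\begin{lem}\label{lem:p>2}
Let $p'<q\le p\le r<\infty$, and suppose that the times in $\Lam$ are unbounded. Then every $g$ in a residual subset of $Y=W(L^r,\ell^q)$ generates an unconditional frame in $L^p(\R)$ on $\Lam$.
\end{lem}

\begin{proof}
Choose $\lam_i=(t_i,s_i)\in\Lam$ with $|t_1|\ge1$ and $|t_{i+1}|\ge10|t_i|$. The differences $t_j-t_i$, $i\ne j$, are then at mutual distances at least $1$. Fix $1/q<\sigma<1/p'$, let $h=\1_{[0,1]}$, and put
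\[
\pphi_N=N^{-\sigma}\sum_{i=1}^N\pi(\lam_i)^{-1}h,\qquad a^N_{\lam_i}=N^{\sigma-1}\quad(1\le i\le N),
\]
with $a^N$ equal to zero elsewhere. We have $\|\pphi_N\|_Y\lesssim N^{1/q-\sigma}\to0$. For $g_0\in C_c^\infty(\R)$, the supports of $\pi(\lam_i)g_0$ have bounded overlap, so $N_p(a^N,g_0)\lesssim N^{\sigma-1/p'}\to0$. Finally,
\[
U(\theta a^N,\pphi_N)=\Big(\frac1N\sum_{j=1}^N\theta_{\lam_j}\Big)h+\frac1N\sum_{i\ne j}\theta_{\lam_j}\pi(\lam_j)\pi(\lam_i)^{-1}h.
\]
The functions in the last sum have disjoint supports, so the last term has norm at most $N^{2/p-1}\to0$. Hence we have a test sequence with $U(a^N,\pphi_N)\to h$, and Theorem~\ref{thm:suf} applies.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

% =======================================

\section{The case $1<p<2$: Frequencies and $\Lambda(p')$-sets}
\label{sec:freq}

\subsection{Proof of part (i) of Theorem~\ref{thm:freq}}
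Let $\Lam\subset\R\times S$. We apply Lemma~\ref{lem:bessel} with $E=\lfloor S\rfloor$ and $r=p$. Since $p'>p$, it gives
\[
|\ip{U(a,\pphi)}{\psi}|\lesssim\|a\|_{(p)}\|\pphi\|_{W(L^p,\ell^{p'})}\le\|a\|_{(p)}\|\pphi\|_p.
\]
By \eqref{eq:test}, condition (iii) of Theorem~\ref{thm:main} fails.
\qed

\subsection{Proof of part (ii) of Theorem~\ref{thm:freq}}
A translation of $\Lam$ can be absorbed in the window. So we may assume that $T$ is dense in $[0,\del]$, where $0<\del\le1/2$. We will verify \eqref{eq:crit} with $K=1+\del^{-1/2}$.

\subsubsection{Step 1: The choice of $\pphi$}
For each $k\in\lfloor S\rfloor$ choose $s_k\in S\cap[k,k+1)$. We claim that for every $\eps>0$ there are a finite set $F$ of these points, and a bounded function $\pphi$ supported in $[0,1/2]$, such that
\begin{equation}\label{eq:large}
\|\pphi\|_p=1,\qquad\sum_{s\in F}|\ft\pphi(-s)|^2\ge\eps^{-2}.
\end{equation}
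Suppose not. Translation does not change $|\ft\pphi|$, so by splitting $[0,1]$ into halves we get
\[
\Big(\sum_{k\in\lfloor S\rfloor}\Big|\int_0^1\pphi\,e_{s_k}\Big|^2\Big)^{1/2}\le2\eps^{-1}\|\pphi\|_p
\]
for all bounded $\pphi$ on $[0,1]$. Apply this to the functions $x^l\pphi(x)$, and use the expansion
\[
e_k(x)=e_{s_k}(x)\sum_{l=0}^\infty\frac{(2\pi i(k-s_k)x)^l}{l!}.
\]
We obtain the same inequality with $e_k$ in place of $e_{s_k}$, and with the constant multiplied by $e^{2\pi}$. By density this gives \eqref{eq:dualL} with $r=p$, so $\lfloor S\rfloor$ is a $\Lambda(p')$-set. This contradiction proves the claim.

The function
\[
H(\xi)=\sum_{s\in F}|\ft\pphi(\xi-s)|^2
\]
is continuous and vanishes at infinity. Let $\mu^2$ be its maximum, so $\mu\ge1/\eps$ by \eqref{eq:large}. Multiplying $\pphi$ by an exponential, we may assume that $H(0)=\mu^2$. This normalization is what will give a bound for all multipliers.

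\subsubsection{Step 2: The choice of $a$}
Put $b_s=\mu^{-2}\,\overline{\ft\pphi(-s)}$ for $s\in F$. Then
\[
\sum_{s\in F}b_s\ft\pphi(-s)=1,\qquad\sum_{s\in F}|b_s|^2=\mu^{-2}.
\]
Divide $[0,\del)$ into $L$ equal disjoint intervals $I_l$, and choose $t_l\in T\cap I_l$. Let
\[
a_{(t_l,s)}=L^{-1}b_se^{-2\pi ist_l},\qquad1\le l\le L,\ s\in F,
\]
and let $a$ vanish elsewhere. The elements of $F$ have distinct integer parts, so $\|a\|_{(p)}=1/\mu\le\eps$. For a multiplier $\theta$,
\[
U(\theta a,\pphi)=\sum_{s\in F}b_s\,\frac1L\sum_{l=1}^L\theta_{(t_l,s)}\,\tau_{t_l}(e_s\pphi).
\]
This function is supported in $[0,1]$, and for $\theta=1$ its integral is $\sum b_s\ft\pphi(-s)=1$.

\subsubsection{Step 3: The estimate for all multipliers}
Set
\[
G=\sum_{s\in F}b_s\,\kappa_s*(e_s\pphi),\qquad\kappa_s=\del^{-1}\sum_{l=1}^L\theta_{(t_l,s)}\1_{I_l}.
\]
By continuity of translation, for large $L$ and for all $\theta$,
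\[
\|U(\theta a,\pphi)-G\|_p\le\sum_{s\in F}|b_s|\sup_{|t|\le\del/L}\|\tau_t(e_s\pphi)-e_s\pphi\|_p\le1.
\]
By the Cauchy--Schwarz inequality,
\[
|\ft G(\xi)|^2=\Big|\sum_{s\in F}b_s\ft\kappa_s(\xi)\ft\pphi(\xi-s)\Big|^2\le\mu^2\sum_{s\in F}|b_s|^2|\ft\kappa_s(\xi)|^2.
\]
Since $\|\kappa_s\|_2^2\le1/\del$, Plancherel's theorem gives $\|G\|_2^2\le1/\del$. As $G$ is supported in $[0,1]$ and $p<2$, we conclude that $N_p(a,\pphi)\le1+\del^{-1/2}$. All the conditions in \eqref{eq:crit} hold, so $T\times S$ is $p$-admissible.
\qed

% =======================================

\section{The case $1<p<2$: Time shifts and lattices}
\label{sec:times}

\subsection{}
Theorems~\ref{thm:times} and \ref{thm:lattice} rest on the same mechanism. We take a set of measure about $1/N$ on which $N$ exponentials are nearly constant, and use the time shifts to spread $N$ copies of it without much overlap.

\begin{lem}\label{lem:thin}
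Let $1<p\le r<2$. Suppose that there is a constant $C$ such that, for arbitrarily large $N$, some translate $\Lam-z$ contains points $(t_j,s_j)$, $1\le j\le N$, with
\[
0\le t_j<1,\qquad|s_i-s_j|\ge1\quad(i\ne j),
\]
and there is a measurable set $E\subset[0,1]$ with
\begin{equation}\label{eq:thin}
C^{-1}\le N|E|\le C,\qquad\Big|\int_Ee_{s_j}\Big|\ge\frac{|E|}2,\qquad\Big\|\sum_{j=1}^N\1_{E+t_j}\Big\|_2\le C.
\end{equation}
Then every $g$ in a residual subset of $Y=W(L^r,\ell^1)$ generates an unconditional frame in $L^p(\R)$ on $\Lam$.
\end{lem}

\begin{proof}
Fix $1/2<\sigma<1/r$. Put $\lam_j=z+(t_j,s_j)$ and $\pphi=N^\sigma\pi(-z)\1_E$. Then $\pi(\lam_j)\pphi$ is a unimodular multiple of $N^\sigma\tau_{t_j}(e_{s_j}\1_E)$. So we can choose $a$ supported on the points $\lam_j$, with $|a_{\lam_j}|=N^{-\sigma}$, such that
\[
\int_0^2U(a,\pphi)\,dx=\sum_{j=1}^N\Big|\int_Ee_{s_j}\Big|\ge\frac1{2C}.
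\]
Each element of $Z(a,\pphi)$ is dominated by $\sum\1_{E+t_j}$, which is supported in $[0,2]$. Hence $N_p(a,\pphi)\le2C$. Next, $\|\pphi\|_Y\lesssim N^{\sigma-1/r}\to0$. The points $\lam_j$ lie in distinct squares $Q_{nk}$, with at most two values of $n$, so $\|a\|_{(p)}\le2N^{1/2-\sigma}\to0$. By Lemma~\ref{lem:smooth} we obtain a test sequence as $N\to\infty$, and Theorem~\ref{thm:suf} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:times}}
The first assertion is due to Lev and Tselishchev; it follows from \cite[Theorem 2.4]{LT26a} and Corollary~\ref{cor:part}.

Suppose that $T$ is not a finite union of uniformly discrete sets. Then the number of its points in a unit interval is unbounded. So for each $N\ge2$, some translate of $T$ contains distinct points $t_1,\dots,t_N\in[0,1/N]$.

Let $0<|u|\le1/N$, and consider the positive integers $M$ for which $\dist(Mu,\Z)<1/(8N)$. If $u$ is irrational, they have density $1/(4N)$. If $u$ is rational, then its denominator $d$ is at least $N$, and their density is at most $1/(4N)+1/d\le5/(4N)$. Averaging over $M$, we find a positive integer $M$ such that
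\begin{equation}\label{eq:pairs}
\dist(M(t_i-t_j),\Z)<1/(8N)
\end{equation}
holds for at most $3N$ ordered pairs $(i,j)$, including those with $i=j$.

Let $s_j=jM$. Let $E$ be the set of $x\in[0,1)$ for which the fractional part of $Mx$ is less than $1/(8N)$. Then $|E|=1/(8N)$, and $\operatorname{Re}e_{s_j}\ge\cos(\pi/4)$ on $E$. The sets $E+t_i$ and $E+t_j$ are disjoint unless \eqref{eq:pairs} holds. Therefore $\|\sum\1_{E+t_j}\|_2^2\le3N|E|=3/8$, and Lemma~\ref{lem:thin} applies to $T\times\Z$.
\qed

\subsection{Proof of Theorem~\ref{thm:lattice}}
Let $V$ be the covolume of $\Lam$. The determinant of any two lattice vectors is an integer multiple of $V$. So if $(0,s_0)\in\Lam$ with $s_0\ne0$, then all the times lie in $(V/s_0)\Z$, and $\Lam$ is not $p$-admissible by \cite[Theorem 2.4]{LT26a}.

Now suppose that every nonzero point of $\Lam$ has nonzero time. We claim that for arbitrarily large $R$,
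\begin{equation}\label{eq:best}
(t,s)\in\Lam\setminus\{0\},\quad|s|\le R\qquad\Longrightarrow\qquad|t|\ge V/(4R).
\end{equation}
This is the usual argument with successive best approximations. Given a large $R_0$, take a nonzero point $(t_0,s_0)\in\Lam$ with $|s_0|\le R_0$ for which $|t_0|$ is minimal. Then $t_0\ne0$. By Minkowski's theorem there are nonzero points $(t_1,s_1)\in\Lam$ with $|t_1|<|t_0|$; choose one for which $|s_1|$ is minimal. Necessarily $|s_1|>R_0\ge|s_0|$. The two vectors are thus linearly independent, so
\[
V\le|t_0s_1-t_1s_0|\le2|t_0||s_1|.
\]
Put $R=|s_1|/2>R_0/2$. By minimality of $|s_1|$, every nonzero point with $|s|\le R$ has $|t|\ge|t_0|\ge V/(4R)$. This proves the claim.

Fix $0<\del<1$ such that $[-\del,\del]\times[-1,1]$ contains no nonzero lattice point. Let $R$ satisfy \eqref{eq:best}. By averaging over $z$, some translate $\Lam-z$ has $N\ge\del R/V$ points in the rectangle $[0,\del]\times[0,R]$. Their frequencies are at mutual distances at least $1$, so $N\le R+1$. By \eqref{eq:best}, their times are at mutual distances at least $V/(4R)$.

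Take $E=[0,c/R)$ with $c=\min(V/4,1/8)$. The translates of $E$ by these times are disjoint, and $\operatorname{Re}e_s\ge\cos(\pi/4)$ on $E$ for $0\le s\le R$. So \eqref{eq:thin} holds with a constant independent of $R$, and Lemma~\ref{lem:thin} applies.
\qed

% =======================================

\section{Balian--Low type result: The critical class of windows}
\label{sec:bl}

We conclude with the proof of Theorem~\ref{thm:bl}.

\subsection{}
Suppose that $g\in L^p(\R)\cap W(L^2,\ell^{p'})$ generates an unconditional frame on some set $\Lam$, where $p\ne2$. Let $a^j$ and $k_j$ be as in Section~\ref{sec:nec}, and choose a real function $\psi\in C_c^\infty(\R)$ with $\int_0^1\psi=1$. By \eqref{eq:aj1},
\[
\ip{U(a^j,e_{-k_j}g)}{\psi}\to1.
\]
But Lemma~\ref{lem:regular}, applied with $w=g$, says that the same numbers tend to zero. This contradiction proves part (i).

\subsection{}
For part (ii), let $\Lam$ be a lattice with no nonzero point on $\{0\}\times\R$. We have just seen that it satisfies the assumptions of Lemma~\ref{lem:thin}, which provides windows in $W(L^r,\ell^1)$ when $1<p\le r<2$. When $p'<q\le p\le r<\infty$, windows in $W(L^r,\ell^q)$ are provided by Lemma~\ref{lem:p>2}.
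\qed

% =======================================

\begin{thebibliography}{FOSZ14}

\bibitem[AK16]{AK16}
F. Albiac, N. J. Kalton, Topics in Banach space theory. Second edition, Springer, 2016.

\bibitem[BC20]{BC20}
M. Berasategui, D. Carando, Unconditional Schauder frames of translates in $L_p(\R^d)$. Israel J. Math. \textbf{238} (2020), 687--713.

\bibitem[Bou89]{Bou89}
J. Bourgain, Bounded orthogonal systems and the $\Lambda(p)$-set problem. Acta Math. \textbf{162} (1989), 227--245.

\bibitem[FLT26]{FLT26}
D. Freeman, L. Liehr, M. A. Taylor, Structured coordinate systems in $L^p(\R)$. Preprint, arXiv:2610.18709.

\bibitem[FOSZ14]{FOSZ14}
D. Freeman, E. Odell, Th. Schlumprecht, A. Zs\'ak, Unconditional structures of translates for $L_p(\R^d)$. Israel J. Math. \textbf{203} (2014), 189--209.

\bibitem[GL01]{GL01}
L. Grafakos, C. Lennard, Characterization of $L^p(\R^n)$ using Gabor frames. J. Fourier Anal. Appl. \textbf{7} (2001), 101--126.

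\bibitem[Gro01]{Gro01}
K. Gr\"ochenig, Foundations of time-frequency analysis. Birkh\"auser, 2001.

\bibitem[GH01]{GH01}
K. Gr\"ochenig, C. Heil, Gabor meets Littlewood--Paley: Gabor expansions in $L^p(\R^d)$. Studia Math. \textbf{146} (2001), 15--33.

\bibitem[Hei11]{Hei11}
C. Heil, A basis theory primer. Expanded edition, Birkh\"auser, 2011.

\bibitem[Kec95]{Kec95}
A. S. Kechris, Classical descriptive set theory. Springer, 1995.

\bibitem[LT25a]{LT25a}
N. Lev, A. Tselishchev, There are no unconditional Schauder frames of translates in $L^p(\R)$, $1\le p\le2$. arXiv:2312.01757.

\bibitem[LT25b]{LT25b}
N. Lev, A. Tselishchev, Unconditional Schauder frames of exponentials and of uniformly bounded functions in $L^p$ spaces. arXiv:2505.02782.

\bibitem[LT26a]{LT26a}
N. Lev, A. Tselishchev, Gabor unconditional bases and frames in $L^p(\R)$. Preprint, arXiv:2605.17970.

\bibitem[LT26b]{LT26b}
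N. Lev, A. Tselishchev, There are no unconditional Schauder frames of exponentials in $L^p$ spaces, $p\ne2$. Preprint, arXiv:2610.14842.

\bibitem[Rud60]{Rud60}
W. Rudin, Trigonometric series with gaps. J. Math. Mech. \textbf{9} (1960), 203--227.

\end{thebibliography}

\end{document}
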